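# A local quarter-turn index for germs of surface homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux attached a cyclic word in ↑, →, ↓, ← to an isolated fixed point of a surface homeomorphism. The word refines the fixed point index, but it depends on the global dynamics, and he raised the problem of finding a local version. We construct one for every orientation-preserving germ with an isolated fixed point. It is invariant under local conjugacy, refines the index, and contains the Le Roux word of every global realisation of the germ. It can be infinite, and we show that this is unavoidable.

## 1. Introduction

All homeomorphisms preserve orientation.

### Previous results

Let $x_0$ be an isolated fixed point, of index different from 1, of a surface homeomorphism $h$. Exclude the case of a sphere with a single fixed point. Le Roux [LR2] defines the *module* $d$, the least number of free arcs needed to surround $x_0$ in a canonical planar model. (A set is *free* if it is disjoint from its image.) He also defines a cyclic word $\mathbf M(h)$ of $2d$ alternately vertical and horizontal arrows. It describes $d$ hyperbolic, elliptic or indifferent sectors and determines the index. The construction extends to index 1 when $d\ge4$.

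The word $\mathbf M(h)$ is **not** an invariant of the germ. In [LR2, §1.4], Le Roux gives two homeomorphisms with the same germ and different words, and suggests that a similar local invariant may exist.

Several local results are known.

- Le Calvez and Yoccoz [LCY] construct a cyclically ordered invariant when the fixed point is a locally maximal invariant set and is neither a sink nor a source.
- Le Roux [LR1] finds petals or stable and unstable branches for all germs of index $\neq1$. These objects are not canonical.
- Ruiz del Portal and Salazar [RS] prove a Poincaré-type index formula for arbitrary germs, starting from a chosen Jordan domain.

To my knowledge, no local version of $\mathbf M(h)$ has been constructed.

### New results

Let $f$ be a germ of plane homeomorphism with an isolated fixed point at $0$. Cover the punctured plane by $P=\mathbb R^2$ via $(x,y)\mapsto e^{2\pi ix-y}$, and put $\tau(x,y)=(x+1,y)$. The fixed point corresponds to $y=+\infty$.

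For a lift $H$ of $f$, let $i(H)$ be the number of turns of $Hu-u$ as $u$ moves from a point to its $\tau$-image. If $\operatorname{ind}f\ne1$, exactly one lift, the *canonical* one, has $i(H)=\operatorname{ind}f-1$ [LR1, Prop. 4.17].

A *stable half-orbit* is a forward $H$-orbit $(a_n)_{n\ge0}$ along which $y\to+\infty$. An *unstable half-orbit* is a backward orbit $(a_n)_{n\le0}$ with the same property. We identify half-orbits that have a common tail.

**Theorem A.** *For every $(f,H)$, the half-orbits are canonically partitioned into classes, called* directions. *The directions form a totally ordered set $\mathcal D$. It carries a* height *$\eta:\mathcal D\to\mathbb Z$, defined up to an even constant, with the following properties.*

1. *A direction consists either of stable half-orbits, and then $\eta$ is even, or of unstable ones, and then $\eta$ is odd. Between two directions of one type there is a direction of the other type.*
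2. *If $a<b$, every integer strictly between $\eta(a)$ and $\eta(b)$ is the height of a direction between $a$ and $b$. Hence the heights of consecutive directions differ by 1.*
3. *$\tau$ preserves the order, and $\eta\circ\tau=\eta+2i(H)$.*
4. *The structure $\mathbf M_{\rm loc}=(\mathcal D,<,\eta,\tau)$ is invariant under local conjugacy.*
5. *Suppose $\operatorname{ind}f\neq1$ and $H$ is canonical. Then $\mathcal D\ne\emptyset$, $a<\tau a$ for all $a$, and every $\tau$-orbit is unbounded above and below. Thus $\mathcal D/\tau$ is cyclically ordered.*

In index $\neq1$ we always use the canonical lift. In index 1 there is one invariant for each lift, and it may be empty, as for a rotation.

Let $(c_i)_{i\in\mathbb Z}$ be an increasing sequence of directions with $c_{i+r}=\tau c_i$ and $|\eta(c_{i+1})-\eta(c_i)|=1$. It spells a cyclic word:

- write ↑ for a stable $c_i$ and ↓ for an unstable one;
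- between $c_i$ and $c_{i+1}$, write → if the larger of their heights is even, and ← if it is odd.

We call such a word a *subword* of $\mathbf M_{\rm loc}$.

If $\operatorname{ind}f\ne1$ and $\mathcal D/\tau$ is finite, then $\mathcal D$ itself is such a sequence, so $\mathbf M_{\rm loc}$ is a cyclic word in Le Roux's alphabet. Call a pair of consecutive directions an *elliptic sector* if $\eta$ rises and a *hyperbolic sector* if $\eta$ drops. Property 3 becomes
$$\operatorname{ind}f=1+\tfrac12(\#\text{elliptic}-\#\text{hyperbolic}).$$

An indifferent sector of a Le Roux word $\mathbf M$ is a factor ↑$s$↑ or ↓$s$↓, with $s$ horizontal. Let $\widehat{\mathbf M}$ be obtained by expanding each of these to ↑$s$↓$s$↑ or ↓$s$↑$s$↓ respectively.

**Theorem B.** *Let $h$ be any surface homeomorphism with germ $f$ for which $\mathbf M(h)$ is defined, and use Le Roux's canonical lift. Then $\widehat{\mathbf M}(h)$ is a subword of $\mathbf M_{\rm loc}$. In particular, the module of $h$ plus its number of indifferent sectors is at most $\#(\mathcal D/\tau)$.*

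Call a stable direction *solid* if there is an arc from a point $u$ to $Hu$ whose forward iterates tend uniformly to $y=+\infty$, and all of whose points define half-orbits in that direction. For unstable directions use backward iterates. Solidity is also preserved by local conjugacy.

**Theorem C.**

1. *For Le Roux's model $h_{\mathbf M}$ of a word $\mathbf M$ of index $\neq1$, we have $\mathbf M_{\rm loc}=\widehat{\mathbf M}$. The non-solid directions are exactly the inserted ones. So the local invariant, with its solid directions marked, recovers $\mathbf M$.*
2. *There is a germ of index 0 with realisations of arbitrarily large module. So no invariant that is always a finite word can satisfy Theorem B.*
3. *There are area-preserving plane homeomorphisms that have the Le Roux word of a linear saddle, but arbitrarily many directions modulo $\tau$.*

The idea of ordering half-orbits at infinity comes from Handel [H]. The height is related to the partial index of [LR1] and to the global two-orbit indices of [LR3, S].

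## 2. Positive paths and heights

By [LR1, Thm 2.1], $f$ is the germ of a plane homeomorphism that fixes only $0$. Fix such an extension. Then $H$ becomes a fixed point free homeomorphism of $P$ commuting with $\tau$. Section 4 shows that our choices do not matter.

A *Brouwer line* is a properly embedded line $\ell$ whose open sides $\ell^\pm$ satisfy $H(\overline{\ell^+})\subset\ell^+$. We use three published facts.

**(F1)** (Brouwer theory; see [LR1, §3.2].) A free arc or disc is disjoint from all its iterates. Hence $H$ has no periodic point, and the number of visits of an orbit to a given compact set is bounded independently of the orbit.

**(F2)** (Le Calvez [LC1].) There is a $\tau$-invariant foliation of $P$ by Brouwer lines. Each point $u$ is joined to $Hu$ by a *positive path*, that is, a path crossing the leaves transversely from their negative to their positive side.

**(F3)** (Local transversality [LC2, §3], see also [Y], applied to the fixed points $0$ and $\infty$ of the sphere.) For every $Y$, this path can be chosen in $\{y>Y\}$ whenever $y(u)$ is large enough. The same holds at the end $y=-\infty$.

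Write $u\prec v$ if there is a positive path from $u$ to $v$. This relation is open and transitive. It is irreflexive, because a positive path meets each leaf at most once. Inside a small flow box, a positive path can be rerouted through nearby points, taken in the order of their leaves.

For each $u$, choose a positive path from $u$ to $Hu$, called its *step*. By (F3), rerouting, and compactness of horizontal bands modulo $\tau$, we can arrange two things: $y$ is bounded on the steps starting in any given band, and $y$ tends uniformly to $\pm\infty$ on the step of $u$ as $y(u)\to\pm\infty$.

Choose levels $(Y_n)_{n\in\mathbb Z}$ so sparse that steps starting in $[Y_n,Y_{n+1}]$ stay in $(Y_{n-1},Y_{n+2})$. Reparametrise $y$ by $Y_n\mapsto n/3$. We may then assume that **$y$ oscillates by less than 1 on every step**.

**Lemma 1.** *The vector $v-u$ has a continuous real argument $\Theta(u,v)$ on the connected set $\{u\prec v\}$.*

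*Proof.* The set $W(u)=\{v:u\prec v\}$ is open, connected and a union of leaves. Its complement is a union of unbounded leaves, so $W(u)$ is simply connected. Hence $v\mapsto v-u$ has a continuous argument on $W(u)$, determined by its value at one point.

For $u$ near a given $u_0$, prescribe that value continuously at a fixed $v_0\in W(u_0)$. The result is continuous in $(u,v)$, because a compact path in $W(u)$ stays in $W(u')$ for $u'$ near $u$. Two such local choices differ by a locally constant function of $u$ with values in $2\pi\mathbb Z$. Since $P$ is simply connected, they can be glued.

The set $\{u\prec v\}$ is connected because its fibres are connected and it contains the graph of $H$. ∎

For $u\prec v$ with $y(u)\ne y(v)$, put
$$j(u,v)=\lfloor\Theta(u,v)/\pi\rfloor .$$
This integer is locally constant. It is even exactly when $y(v)>y(u)$.

A *rail* of a half-orbit $a$ is a positive half-line through a tail of $a$, along which $y\to+\infty$. Concatenating steps gives one. Fix a rail $\rho_a$ for each $a$.

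If $a$ is stable and $u\in\rho_a$, then $j(u,v)$ is constant for $v$ far enough along $\rho_a$. Sliding $u$ along the rail shows that this constant does not depend on $u$. We call it $\eta(a)$. The unstable case is symmetric. Thus, for large $n$,
$$\eta(a)=j(a_0,a_n)\ \text{ (stable)},\qquad \eta(a)=j(a_{-n},a_0)\ \text{ (unstable)}.\tag{1}$$

The *foot* of a rail at a high level $Y$ is its last point at that level as one travels towards $y=+\infty$. Write $\rho\lhd\rho'$ if the foot of $\rho$ is to the left of the foot of $\rho'$ at all large levels. This relation is transitive and irreflexive. If the parts of two rails beyond their feet at some level are disjoint, the feet keep the same order at all higher levels. So rails with disjoint tails are comparable.

A *crossing* of a horizontal band is a positive path from one boundary line to the other, with its interior in the open band. If it runs from $s$ to $t$, its *height* is $j(s,t)$. This equals $j(s,u)$ and $j(u,t)$ for every interior point $u$. The part of $\rho_a$ between a foot and its first subsequent visit to a higher level is a crossing of height $\eta(a)$.

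**Lemma 2.**

(a) *If two crossings of a band meet in the open band, their heights differ by at most 1. The heights are equal if both go up or both go down.*

(b) *A stable rail and an unstable rail have tails separated by a leaf.*

(c) *Rails of different heights have disjoint tails.*

*Proof.* (a) Follow the first crossing from its start $s$ to the meeting point, and then the second to its end $t$. If they go the same way, we obtain a crossing that has both heights.

Otherwise, let the heights be $k$ and $k'$. At all interior points $v$ of the new path, $j(s,v)=k$ and $j(v,t)=k'$. So $\Theta(s,t)/\pi\in[k,k+1]\cap[k',k'+1]$.

(b) Let $\rho$ be stable and $\sigma$ unstable, both parametrised positively. Suppose that all their tails meet common leaves. Then there are $s<s'$ and $t'<t$ such that $\rho(s),\sigma(t)$ lie on one leaf $\ell$, and $\rho(s'),\sigma(t')$ lie on one leaf. This is impossible, since $\rho(s')\in\ell^+$ and $\sigma(t')\in\ell^-$.

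So some open tails have disjoint saturations. These are connected open unions of leaves, and a boundary leaf of one separates it from the other.

(c) For opposite types use (b). For equal types use (a). ∎

## 3. The intermediate value property

**Proposition 3.** *Suppose $\rho_a\lhd\rho_b$ and $k$ is strictly between $\eta(a)$ and $\eta(b)$. Then there is a half-orbit $c$ with $\eta(c)=k$ and $\rho_a\lhd\rho_c\lhd\rho_b$.*

*Proof.* Choose $Y_0$ so that the parts of the two rails beyond their feet at level $Y_0$ are disjoint. Let $\Sigma\subset\{y\ge Y_0\}$ be the closed region between these parts. Each set $\Sigma\cap\{y\le Y\}$ is compact.

Take $Y_1>Y_0$. By excluding countably many values, we may assume that neither $Y_0$ nor $Y_1$ is a local extreme value of $y$ on either rail. Let $\alpha\subset\rho_a$ and $\beta\subset\rho_b$ be the crossings between the feet and the first subsequent visits to level $Y_1$. Together with two horizontal segments, the top and the bottom, they bound a closed disc $R$.

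*Step 1: chains.* Fix $\varepsilon>0$. A *chain at* $u\in\operatorname{int}R$ is a positive path $\gamma:\mathbb R\to P$ with $\gamma(0)=u$ such that:

- $|\gamma(n+1)-H\gamma(n)|<\varepsilon$ for all $n\in\mathbb Z$;
- $y$ oscillates by less than 1 on each $\gamma([n,n+1])$;
- $\gamma$ leaves $\operatorname{int}R$ in both time directions.

By (F1), concatenating steps gives a chain at every $u$.

To *complete* a chain, stop it at its first exit from $\operatorname{int}R$ in each time direction. If the forward exit is on $\alpha$ or $\beta$, continue along that side to its terminal point. If the backward exit is on $\alpha$ or $\beta$, continue backward along that side to its initial point. The result is a positive path whose ends lie on the top or the bottom and whose interior lies in the open band.

Let $U$ (respectively $V$) be the set of points of $\operatorname{int}R$ having a completed chain with at least one end on the top (respectively the bottom). Let $C_i$ be the set of points having a completed chain that is a crossing of height $i$.

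These sets are open, by rerouting near $u$, and $U\cup V=\operatorname{int}R$. The past of one chain at $u$ can be joined to the future of another, so
$$U\cap V=\bigcup_iC_i .$$
By Lemma 2(a), $C_i\cap C_{i'}=\emptyset$ when $|i-i'|\ge2$.

*Step 2: the boundary.* Let $w\in\alpha$. The rail $\rho_a$ has points outside $\operatorname{int}R$ arbitrarily soon before and after $w$. At the corners this follows from the choice of $Y_0,Y_1$.

For $u\in\operatorname{int}R$ close to $w$, take the concatenation of steps through $w$. Reroute it in a small flow box so that it passes through two such points, and through $u$ between them. This gives a chain at $u$ whose two exits are near $w$.

- If $w$ is not a corner, both exits are on $\alpha$, so $u\in C_{\eta(a)}$.
- If $w$ is the top corner, either one exit is on the top or both are on $\alpha$. In both cases $u\in U$.
- Likewise, $u\in V$ if $w$ is the bottom corner.

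The same holds for $\beta$. If $w$ is an interior point of the top, reroute through $u$ and through a nearby point above the top that is off the leaf of $w$. This gives $u\in U$. Symmetrically, points near the bottom lie in $V$.

*Step 3: a crossing of height $k$.* By Step 2, the sets
$$\text{top}\cup(\operatorname{int}R\setminus V)\quad\text{and}\quad\text{bottom}\cup(\operatorname{int}R\setminus U)$$
are compact and disjoint. Hence some crosscut of $R$ from $\alpha$ to $\beta$ avoids both. Its interior is a connected subset of $\bigcup C_i$ that meets $C_{\eta(a)}$ and $C_{\eta(b)}$.

The open sets $\bigcup_{i<k}C_i$ and $\bigcup_{i>k}C_i$ are disjoint, so $C_k\ne\emptyset$. A completed crossing that uses a piece of $\alpha$ or $\beta$ has height $\eta(a)$ or $\eta(b)$, by Lemma 2(a). Thus there is a crossing of height $k$ in $R$ that is itself part of a chain.

*Step 4: the limit.* Suppose $k$ is even; otherwise reverse time. Let $s$ be the starting point of this crossing, and let $u_0,u_1,\dots$ be its points at integer times. Then $y(u_n)<Y_0+n+1$.

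Let $\varepsilon\to0$ and $Y_1\to\infty$. Below any fixed level, $R$ eventually coincides with $\Sigma$. A diagonal subsequence therefore gives $u_n\to c_n$ for every $n$, where $(c_n)$ is a forward orbit in $\Sigma$. By (F1), $y(c_n)\to\infty$.

Fix $n$ with $y(c_n)>Y_0+2$. Far enough along the subsequence,
$$j(c_0,c_n)=j(u_0,u_n)=j(s,u_n)=k .$$
So $\eta(c)=k$. By Lemma 2(c), a tail of $\rho_c$ avoids both rails. It contains points of $\Sigma$, so it lies between them. ∎

### Definition of the directions

For half-orbits of opposite types, put $a<b$ if $\rho_a\lhd\rho_b$. By Lemma 2(b), any two such half-orbits are comparable. For half-orbits of the same type, put $a<a'$ if $a<b<a'$ for some $b$ of the other type.

In all cases $a<b$ implies $\rho_a\lhd\rho_b$, and it follows that $<$ is a strict partial order. Two half-orbits are incomparable exactly when they have the same type and compare in the same way with every half-orbit of the other type. This is an equivalence relation. Its classes are the **directions**, and they are totally ordered.

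Suppose two half-orbits of the same type have different heights. By Lemma 2(c) and Proposition 3, a half-orbit of the other type lies between them. So $\eta$ is constant on directions. This proves A1, and Proposition 3 gives A2.

## 4. Local conjugacy invariance

### Independence of the foliation

Let $\theta_n(u)$ be a continuous argument of $H^nu-u$ on $P$. It differs from $\Theta(u,H^nu)$ by a constant in $2\pi\mathbb Z$. By (1), differences of heights depend only on $H$.

We describe the order by a linking number. Since $H$ preserves orientation, there is a continuous real function $L$ on pairs of distinct points with
$$L(u,v)\equiv\arg(Hv-Hu)-\arg(v-u)\pmod{2\pi}.$$
It is symmetric, because $L(u,v)-L(v,u)$ is constant and antisymmetric. We normalise it by
$$L(u,Hu)=\theta_1(Hu)-\theta_1(u).$$

**Lemma 4.** *Let $\ell$ be a Brouwer line, and let $A(u,v)$ be a continuous argument of $v-u$ on $\ell^-\times\ell^+$. If $u,Hu\in\ell^-$ and $v\in\ell^+$, then $L(u,v)=A(Hu,Hv)-A(u,v)$.*

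*Proof.* By the Schoenflies theorem, $Q=(\overline{\ell^-}\times\overline{\ell^+})\setminus\text{diagonal}$ is simply connected, so $A$ extends to $Q$. The two sides of the identity differ by a constant on the connected set $H^{-1}(\overline{\ell^-})\times\overline{\ell^+}$.

Take $u\in H^{-1}\ell$ and $v=Hu$. Join $u$ to $Hu$ in the closed strip between $H^{-1}\ell$ and $\ell$. For $w$ on this path we have $(w,Hw)\in Q$. Therefore
$$A(Hu,H^2u)-A(u,Hu)=\theta_1(Hu)-\theta_1(u),$$
and the constant is zero. ∎

For $a$ stable and $b$ unstable, put
$$\Lambda_n(a,b)=\sum_{i=0}^{n-1}L(a_i,b_{i-n}).$$
Suppose a Brouwer line separates $a$ from $b$. Let $A(u,v)$ be a continuous argument of $v-u$, for $u$ on the side of $a$ and $v$ on the side of $b$. Lemma 4 and the symmetry of $L$ give
$$\Lambda_n(a,b)=A(a_n,b_0)-A(a_0,b_{-n}).\tag{2}$$

**Lemma 5.** *Discard sufficiently many initial terms of $a$ and $b$. Then, for large $n$, $\Lambda_n(a,b)<0$ if $a<b$, and $\Lambda_n(a,b)>0$ if $b<a$.*

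*Proof.* By Lemma 2(b), we may assume that a leaf separates the rails. Let $s\in\rho_a$ and $t\in\rho_b$ be their feet at a common level.

If $a<b$, normalise $A(s,t)=0$. Then $A(s,b_{-n})\in(0,\pi)$ and $A(a_n,t)\in(-\pi,0)$ for large $n$. These ranges are preserved when $s$ and $t$ slide along the rails to $a_0$ and $b_0$. Now apply (2).

If $b<a$, normalise $A(s,t)=\pi$. The two ranges become $(0,\pi)$ and $(\pi,2\pi)$. ∎

So the order depends neither on the foliation nor on the rails. Formula (2) and Lemma 5 also give the following.

**Corollary 6.** *If a vertical Brouwer line separates the tails of two half-orbits of opposite types, the one on the left is the smaller.*

### Independence of the extension

Let $H,H'$ be lifts of two extensions that agree on an upper half-plane $\Omega$. Then $L-L'$ is constant on pairs of points of $\Omega$. Also, $\theta_n-\theta'_n$ equals a constant $\kappa_n$ on a smaller half-plane $\Omega_n$. The normalisation gives $L=L'$ on pairs in $\Omega$. By Lemma 5, the two orders agree.

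The function $\theta_n(Hu)-\theta_n(u)-L(u,H^nu)$ is continuous with values in $2\pi\mathbb Z$, so it is constant. Evaluating it high up shows that the constant is the same for $H$ and $H'$. Hence $\theta_n-\theta_n'$ takes the same value at $u$ and at $Hu$ whenever $u,\dots,H^{n+1}u\in\Omega$.

Following a half-orbit contained in $\Omega$ until it enters $\Omega_n$, we get $\theta_n-\theta_n'=\kappa_n$ at $a_0$ in the stable case, and at $a_{-n}$ in the unstable case. By (1), the height differences agree.

### Conjugacy

By the Schoenflies theorem, a local conjugacy is the germ of a plane homeomorphism. Let $G$ be a lift of it. For $GHG^{-1}$, use the image under $G$ of our foliation. Then $G$ sends rails to rails and preserves the left-right order of disjoint rails. So it preserves the order.

Let $L_G(u,v)$ be a continuous determination of $\arg(Gv-Gu)-\arg(v-u)$. It is symmetric, and the new angle function is $\Theta+L_G$.

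There is a continuous function $\varphi(t)>t$ such that $y(v)>\varphi(y(u))$ implies $y(Gv)>y(Gu)$. On this connected set of pairs, the integer
$$\lfloor(\vartheta+L_G)/\pi\rfloor-\lfloor\vartheta/\pi\rfloor,\qquad\vartheta\text{ any argument of }v-u,$$
is an even constant. By symmetry, the same constant applies to the reversed pairs. So all heights change by this constant. This proves A4.

### End of the proof of Theorem A

The map $\tau$ sends rails to rails and preserves $\lhd$. The difference $\Theta(\tau u,\tau v)-\Theta(u,v)$ is constant, and taking $v=Hu$ shows that it equals $2\pi i(H)$. This proves A3.

Under the hypotheses of A5, half-orbits exist by Le Roux's result (R3) below. We have $\rho_a\lhd\tau\rho_a$ and $\eta(\tau a)\ne\eta(a)$, so $a<\tau a$.

Suppose $\tau^na<b$ for all $n$. At a fixed level, the foot of $\tau^n\rho_a$ is to the right of the foot of $\rho_b$ for large $n$. The two rails must then meet beyond these feet. Lemma 2(a) gives $|\eta(\tau^na)-\eta(b)|\le1$ for all large $n$, contradicting A3. Unboundedness below is symmetric. ∎

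## 5. Proof of Theorem B

By its definition, $\mathbf M(h)$ is computed from a plane homeomorphism that fixes only $0$ and is locally conjugate to $h$. Let $H$ be its canonical lift, and write $\mathbf M(h)=(m_i)$.

A point is *heteroclinic* if, along its orbit, $y\to+\infty$ in one time direction and $y\to-\infty$ in the other. Such a point $p$ defines a half-orbit, also denoted $p$, of type ↑ or ↓.

A pair $(p,q)$ of points on distinct orbits is *singular* if there are $u_m\to p$ and $n_m>0$ with $H^{n_m}u_m\to q$. Necessarily $n_m\to\infty$.

We use the following results of [LR2, §§2, 3, 9, 10, 12.1 and Appendix A]. We have straightened the lines by a conjugacy. In all three statements, $\tau$ shifts the index $k$ by $d$.

**(R1)** There are vertical Brouwer lines $\Delta_k$, ordered from left to right. The segment $\gamma_k$ of $\{y=0\}$ between $\Delta_k$ and $\Delta_{k+1}$ is free.

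**(R2)** There are pairwise disjoint invariant connected open sets $O_k\supset\Delta_k$ with $\partial O_k=F_k\cup G_k$. The sets $F_k$ and $G_k$ are closed and invariant, and lie respectively to the left and right of $\Delta_k$. If $m_{2k}$ is →, every pair in $F_k\times G_k$ is singular, with the points $u_m$ in $O_k$. If $m_{2k}$ is ←, the same holds for $G_k\times F_k$.

**(R3)** The heteroclinic points of $G_k$ form a nonempty, connected, open and dense subset of $G_k$. They all have type $m_{2k+1}$. The same holds for $F_{k+1}$.

For a heteroclinic point $p$, the steps of its orbit form a line $T_p$ joining $y=-\infty$ to $y=+\infty$. By sliding along $T_p$, one sees that $\eta(p)=j(u,v)$ whenever one of $u,v\in T_p$ is fixed and the other is far enough towards either end.

**Lemma 7.** *Let $(p,q)$ be a singular pair of heteroclinic points. Then $u\prec v$ for all $u\in T_p$ and $v\in T_q$; in particular the two lines are disjoint. If $p$ and $q$ have opposite types, their heights differ by 1, and the larger height is even exactly when $p<q$.*

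*Proof.* For fixed $i$ and large $m$,
$$H^ip\prec H^{i+1}u_m\prec H^{n_m-i-1}u_m\prec H^{-i}q .$$
This gives the first assertion.

Let $s$ be the first point of $T_p$ on $\{y=0\}$, and $t$ the last point of $T_q$ on $\{y=0\}$. For $u$ before $s$ on $T_p$, the integer $j(u,t)$ is constant. Taking $u$ far back and sliding $t$ back to $s$ along a positive path shows that it equals $\eta(p)$. Likewise, $j(s,v)=\eta(q)$ for $v$ after $t$ on $T_q$.

So $\Theta(s,t)/\pi$ lies in both $[\eta(p),\eta(p)+1]$ and $[\eta(q),\eta(q)+1]$. For opposite types, the heights therefore differ by 1, and $\Theta(s,t)/\pi$ is the larger one. It is even exactly when $t$ is to the right of $s$.

The past of $s$ and the future of $t$ are disjoint half-lines on the same side of $\{y=0\}$. So $t$ is to the right of $s$ exactly when $T_q$ is to the right of $T_p$, that is, when $p<q$. ∎

### Step 1: one sector

Let $p\in F_k$ and $q\in G_k$ be heteroclinic.

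If their types are opposite, then $p<q$ by Corollary 6. By Lemma 7, their heights differ by 1 and spell the horizontal arrow $m_{2k}$.

If their types are equal, we claim that there is a heteroclinic point $z\in O_k$ of the other type such that $p<z<q$, both height differences are $\pm1$, and both horizontal arrows are $m_{2k}$. In particular, $\eta(p)=\eta(q)$.

Assume that $(p,q)$ is singular; the case of $(q,p)$ is symmetric. The set $\overline{O_k}$ lies between $\Delta_{k-1}$ and $\Delta_{k+1}$, so $K=\overline{O_k}\cap\{|y|\le c\}$ is compact. Take $c>\max(1,|y(p)|,|y(q)|)$.

By (F1), the orbit segments from $u_m$ to $H^{n_m}u_m$ visit $K$ a bounded number of times. Pass to a subsequence such that:

- the number of visits is constant and the visiting points converge;
- each time gap between consecutive visits is constant or tends to infinity;
- during each long gap, the orbit stays on a fixed side of the band $\{|y|\le c\}$.

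The limits form a finite sequence of orbits, starting with that of $p$ and ending with that of $q$. The future end ($y=\pm\infty$) of each is the past end of the next. The future end of $p$ differs from the past end of $q$, so some intermediate orbit $z$ is heteroclinic of the other type. By construction, $(p,z)$ and $(z,q)$ are singular. By (R3), $z\notin\partial O_k$, so $z\in O_k$.

By Lemma 7, the lines $T_p,T_z,T_q$ are disjoint. Since $\prec$ is irreflexive, a positive path from $T_p$ to $T_z$ cannot meet $T_q$, and one from $T_z$ to $T_q$ cannot meet $T_p$. So $T_z$ is the middle line.

A tail of $z$ lies on one side of $\Delta_k$, so Corollary 6 gives $p<z$ or $z<q$. Hence $p<z<q$, and Lemma 7 completes the proof of the claim.

In both cases, $\eta(q)-\eta(p)$ depends only on the word. So $\eta$ is constant on the heteroclinic points of $F_k$, and also on those of $G_k$.

### Step 2: adjacent boundaries have the same height

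The sets $G_k$ and $F_{k+1}$ lie between $\Delta_k$ and $\Delta_{k+1}$. By the connectedness in (R3), there are heteroclinic points $q\in G_k\cap\gamma_k$ and $p\in F_{k+1}\cap\gamma_k$.

Choose $e=\pm1$ so that $H^e$ pushes $\Delta_k$ to the right. For $n\ge1$, the arc $H^{en}\gamma_k$ lies to the right of $\Delta_k$, and it misses $\gamma_k$ by (F1). So for $u\in\gamma_k$, the vector $H^{en}u-u$ never points horizontally to the left.

For large $n$, this vector points into the same open half-plane, upper or lower, at $u=p$ and at $u=q$. Its continuous argument therefore lies in the same interval $(i\pi,(i+1)\pi)$ at both points. Hence $\eta(p)=\eta(q)$.

### Step 3: assembling the sectors

The points accessible from $O_k$ are dense in $G_k$. By (R3), we can choose an accessible heteroclinic point $q_k\in G_k$. For each indifferent sector, Step 1 gives a point $z_k\in O_k$ with $z_k<q_k$. Make these choices $\tau$-equivariantly.

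Consider the sequence $(q_k)$, with $z_k$ inserted before $q_k$ for each indifferent sector. By Steps 1 and 2, its types and heights spell $\widehat{\mathbf M}(h)$. For a sector that is not indifferent, $q_{k-1}<q_k$ by Corollary 6. It remains to prove that $q_k<z_{k+1}$ whenever $z_{k+1}$ is defined.

Put
$$E=\{\text{left of }\Delta_k\}\cup O_k\cup\{H^nq_k:n\in\mathbb Z\},\qquad E'=O_{k+1}\cup\{\text{right of }\Delta_{k+1}\}.$$
These sets are disjoint, unbounded and path connected. They are invariant, because the strip between $\Delta_k$ and $H^{\pm1}\Delta_k$ misses $\partial O_k$ and so lies in $O_k$, and likewise for $k+1$.

A loop in either set has winding number zero around each point of the other. So continuation along paths defines an argument $A(u,v)$ of $v-u$ on $E\times E'$. Normalise it so that $|A|<\pi/2$ when $u\in\Delta_k$ or $v\in\Delta_{k+1}$.

The difference $L(u,v)-A(Hu,Hv)+A(u,v)$ is constant on $E\times E'$. It vanishes by Lemma 4, applied to a pair with $u,Hu$ to the left of $\Delta_k$ and $v,Hv$ to the right of $\Delta_{k+1}$.

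If $v$ is fixed and $y(u)$ is large, moving $v$ to $\Delta_{k+1}$ along a fixed path in $E'$ shows that $A(u,v)\in(-\pi,0)$. Similarly, $A(u,v)\in(0,\pi)$ if $u$ is fixed and $y(v)$ is large.

The sum $\Lambda_n$ for $q_k$ and $z_{k+1}$ telescopes as in (2). It is negative for large $n$ if the stable half-orbit is the one in $E$, and positive if it is the one in $E'$. In both cases Lemma 5 gives $q_k<z_{k+1}$. ∎

## 6. Proof of Theorem C

### The models

The model $h_{\mathbf M}$ of [LR2, §4.4] has Le Roux word $\mathbf M$. It is glued from invariant sectors, whose lifts are preserved by the canonical lift.

A hyperbolic sector is a quadrant of a linear saddle. An elliptic sector is the same quadrant with $0$ and $\infty$ exchanged. The indifferent sector ↑→↑ is the map $\psi\circ\phi$ of $[-1,1]\times\mathbb R$, where
$$\phi(x,y)=(x,y+2|x|-1),\qquad \psi(u)=u+\bigl(\tfrac12\operatorname{dist}(u,Z),0\bigr),$$
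and $Z=(\{\pm1\}\times\mathbb R)\cup(\{0\}\times\mathbb Z)$. The other indifferent sectors are obtained by inversion and reflection.

In the sector ↑→↑, the coordinate $x$ is nondecreasing along orbits. Its increments tend to zero in both time directions, so its limits lie in $\{-1,0,1\}$. Hence stable half-orbits have $x\to\pm1$, and unstable ones have $x\to0$.

Cut $P$ along the following vertical Brouwer lines: the bisector of each hyperbolic or elliptic sector, and the lines $x=\pm\frac12$ of each indifferent sector. Each resulting strip contains one sector boundary or one central orbit $\{0\}\times\mathbb Z$. Every tail in that strip has the type of that boundary or orbit, and adjacent strips have opposite types.

By Corollary 6, the directions correspond exactly to the strips. Their number modulo $\tau$ is the number of vertical letters of $\widehat{\mathbf M}$. So Theorem B gives $\mathbf M_{\rm loc}=\widehat{\mathbf M}$.

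The directions of the sector boundaries are clearly solid. Suppose an arc $\beta$ from $u$ to $Hu$ makes the central direction of ↑→↑ solid. By Dini's theorem, $x\to0$ uniformly on $H^{-n}\beta$. The increments of $x$ then tend uniformly to zero.

So for large $n$, the connected set $\phi(H^{-n}\beta)$ lies within distance $1/4$ of a single point of $\{0\}\times\mathbb Z$. But the $y$-coordinates of its endpoints differ by a number tending to 1. This contradiction proves C1.

### Unbounded modules

Start with the vector field $(\cos2\pi x,-\sin2\pi x)$ on $P$. Its time-one map has two hyperbolic sectors and index 0.

The rays $R_n=\{1/n\}\times[n,\infty)$, for $n\ge5$, form a locally finite family. Modify the field $\tau$-periodically in disjoint thin neighbourhoods of these rays. First make its second component $(-1)^n$ near $R_n$. Then multiply its first component by a smooth function with values in $[0,1]$ that vanishes exactly on $R_n$. The new field is smooth, bounded and nowhere zero. Its time-one map defines a germ $f$ of index 0.

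For $m>5$, multiply the field by a smooth function of $y$ that is positive exactly for $y>m$ and equals 1 for $y\ge m+1$. The time-one map defines a homeomorphism $h_m$, with germ $f$, of the open disc corresponding to $\{y>m\}$. It fixes only $0$: the flow has no closed orbit in $P$, and the invariant line $x=1/4$ excludes essential closed orbits.

The lines $x=1/n$, for $5\le n\le m$, are invariant under $h_m$ and are directed alternately up and down. An arc crossing the strip between two consecutive lines has its endpoints interlaced with those of its image, so it is not free. Thus $h_m$ has module at least $m-5$. This proves C2.

### Area-preserving examples

In polar coordinates $(r,\vartheta)$, let $h_0$ be the time-one map of the Hamiltonian $r^4\sin2\vartheta/(1+r^2)$. Its only fixed point is $0$, of index $-1$. In the open first quadrant, the angular speed has constant sign and is $O(r^2)$. So the rays in this quadrant lift to vertical Brouwer lines.

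Divide the quadrant by rays into $N$ windows. In the odd windows choose a sequence $(a_n)_{n\ge0}$, and in the even windows a sequence $(a_n)_{n\le0}$, such that
$$|a_n|=\delta2^{-|n|},\qquad\arg a_{n+1}=\arg h_0(a_n).$$
The total angular displacement is $O(\delta^2)$, so for small $\delta$ each sequence stays in its window.

The radial segments from $h_0(a_n)$ to $a_{n+1}$ lie on distinct rays and accumulate only at $0$. Thicken them to disjoint $h_0$-free discs, contained in their windows and shrinking to $0$. Let $g$ be an area-preserving homeomorphism supported in these discs, with $g(h_0(a_n))=a_{n+1}$.

Since the discs are free, $h=gh_0$ fixes only $0$. Its index is still $-1$, and the rays between windows still lift to Brouwer lines. The chosen sequences are half-orbits of $h$, alternately stable and unstable. By Corollary 6, $h$ has at least $N$ directions modulo $\tau$.

On the other hand, by [LR2, §11.2], every area-preserving homeomorphism of index $-1$ has Le Roux word (↑→↓←↑→↓←). This proves C3. ∎
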